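\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Qf}{\mathsf{Q}}
\newcommand{\Adv}{\mathsf{A}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\bob}{\mathsf{B}}
\newcommand{\eve}{\mathsf{E}}
\newcommand{\lnoisy}{\succeq_{\mathsf{ln}}}
\newcommand{\degr}{\succeq_{\mathsf{deg}}}
\newcommand{\lest}{\leq_{\mathsf{st}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Fading Wiretap Channels:\\Criteria for Zero Secrecy Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
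This paper asks when secret communication is possible over a fast fading Gaussian wiretap channel whose transmitter knows only the fading statistics. For one transmit antenna and arbitrary fading laws of finite mean, we prove that the secrecy capacity is zero if and only if the eavesdropper's gain stochastically dominates the legitimate gain. The less noisy and degradation preorders therefore coincide on these channels. We also find their secrecy capacity per unit energy in closed form. With several antennas, the two preorders still coincide if the legitimate channel matrix is fixed up to a scalar, but not in general: we give a two-antenna channel that is not degraded and has zero secrecy capacity. This follows from a comparison of minimum mean square errors, which also locates the secrecy threshold for a strong eavesdropper with rare outages. Lastly, we show that degradation is always equivalent to zero secrecy capacity at every coherence length.
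\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The Gaussian wiretap channel with power $P$, legitimate gain $g_\bob$, and eavesdropper gain $g_\eve$ has secrecy capacity \cite{Wyner,LH}:
\begin{equation}
\label{eq:gaussian}
C_s(P)=\max\left\{0,\ \frac12\log\frac{1+g_\bob P}{1+g_\eve P}\right\}.
\end{equation}
Secrecy is thus impossible exactly when the eavesdropper can simulate the legitimate output by adding noise to its own. The same holds for fixed channel matrices \cite{KW,OH}. It does not hold for general channels. There, secrecy is impossible exactly when the eavesdropper's channel is \textit{less noisy} \cite{CK}, a weaker condition that quantifies over all auxiliary random variables.

This paper examines that condition when the gains are random and unknown to the transmitter. We solve the single-antenna case and show that a second antenna changes the answer. The next three subsections set up the model. Subsection \ref{sub:question} poses the question and reviews earlier work, and section \ref{sec:results} states the results.

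\subsection{Preliminaries}

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $I_d$ is the $d\times d$ identity matrix. For a positive semidefinite matrix $S$, we write $S^{1/2}$ for its square root, $S^\dagger$ for its pseudoinverse, and:
$$S[x]\triangleq x^TSx .$$
The L\"owner order $T\preceq S$ means that $T[x]\le S[x]$ for all $x$, and $T\prec S$ means strict inequality for all $x\neq0$. For real random variables, $G\lest G'$ means that $\Prob(G>t)\le\Prob(G'>t)$ for all $t$, or equivalently, that $G\le G'$ under some coupling. The standard normal density and tail function are $\phi$ and $\Qf(t)=\int_t^\infty\phi$. Kullback-Leibler (KL) divergence and $\chi^2$-divergence are denoted $D(\cdot\|\cdot)$ and $\chi^2(\cdot\|\cdot)$.

\subsection{Channel preorders}

A channel $W$ is a Markov kernel, and $P_XW$ is its output law when the input has law $P_X$. Let $W$ and $W'$ have a common input space.

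\begin{definition}[Degradation]
We write $W\degr W'$ if $W'$ is obtained by following $W$ with another Markov kernel.
\end{definition}

\begin{definition}[Less Noisy Domination \cite{KM}]
We write $W\lnoisy W'$ if $D(P_XW\|Q_XW)\ge D(P_XW'\|Q_XW')$ for all input laws $P_X,Q_X$.
\end{definition}

By data processing, $W\degr W'$ implies $W\lnoisy W'$. To prove less noisy domination where degradation fails, we will use the following result of Makur and Polyanskiy, which holds on arbitrary measurable spaces.

\begin{proposition}[$\chi^2$-Divergence Criterion {\cite[Theorem 1]{MP}}]
\label{prop:chi}
$W\lnoisy W'$ holds if and only if $\chi^2(P_XW\|Q_XW)\ge\chi^2(P_XW'\|Q_XW')$ for all input laws $P_X,Q_X$.
\end{proposition}

\subsection{Fading channels and their properties}

A \textit{state} is a $d\times d$ positive semidefinite matrix $S$. In state $S$, an input $X\in\R^d$ produces:
\begin{equation}
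\label{eq:model}
Y_S=S^{1/2}X+Z,\qquad Z\sim\mathcal N(0,I_d).
\end{equation}
A \textit{fading channel} draws $S$ at random, independently of the input and the noise, and outputs $(S,Y_S)$. By sufficiency, this is equivalent to the usual model with output $(H,HX+Z)$ and $S=H^TH$. A single transmit antenna corresponds to $S=GI_d$ for a random gain $G\geq 0$, with $d=1$ for real signals and $d=2$ for complex signals.

A \textit{fading wiretap channel} consists of a legitimate fading channel $W_\bob$ with output $(S_\bob,Y_\bob)$ and an eavesdropper fading channel $W_\eve$ with output $(S_\eve,Y_\eve)$. It is used memorylessly, and the transmitter knows only the laws of $S_\bob$ and $S_\eve$. We assume throughout that both have finite mean. We call the wiretap channel \textit{degraded} if $W_\eve\degr W_\bob$. The secrecy capacity $C_s(P)$ is the supremum of the rates attainable with average power $P$, vanishing error probability, and vanishing leakage per channel use.

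\begin{proposition}[Secrecy Capacity \cite{CK}]
\label{prop:CK}
For every $P>0$:
$$C_s(P)=\sup\ I(U;Y_\bob|S_\bob,V)-I(U;Y_\eve|S_\eve,V),$$
where the supremum is over Markov chains $V\to U\to X$ with $\E\|X\|^2\le P$.
\end{proposition}

See \cite{BL} for continuous alphabets and \cite{SBGPS} for the role of $V$ under a cost constraint. We need two consequences. Each mutual information above is an average of KL divergences between output laws, so:
\begin{equation}
\label{eq:lnzero}
W_\eve\lnoisy W_\bob\quad\Rightarrow\quad C_s(P)=0\ \text{ for all }P>0 .
\end{equation}
Next, define the \textit{advantage} of a finitely supported pair $(U,X)$ as $\Adv(U,X)\triangleq I(U;Y_\bob|S_\bob)-I(U;Y_\eve|S_\eve)$. If it is positive, time sharing with the zero input gives:
\begin{equation}
\label{eq:timeshare}
C_s(P)\ge\min\left\{1,\frac{P}{\E\|X\|^2}\right\}\Adv(U,X)>0\quad\text{for all }P>0 .
\end{equation}

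Degradation has a simple description. For constant states it is classical \cite{HT}, and for scalar fading the sufficiency of the coupling appears in \cite{LJ,LJSMJ}.

\begin{proposition}[Degradation of Fading Channels]
\label{prop:deg}
$W_\eve\degr W_\bob$ if and only if $S_\bob$ and $S_\eve$ can be coupled so that $S_\bob\preceq S_\eve$ almost surely.
\end{proposition}

\begin{proof}
See Appendix \ref{app:deg}.
\end{proof}

\subsection{Main question and motivation}
\label{sub:question}

Our question is the following: \textit{For which pairs of fading laws is the secrecy capacity zero, and how much energy does a secret nat cost when it is not?}

Earlier work gives conditions on each side. Lin and Jorswieck \cite{LJ} and Lin et al.\ \cite{LJSMJ} use stochastic orders to recognize degraded scalar channels, and find the secrecy capacity when the gains are stochastically ordered. Lin and Lin \cite{LL} treat a class of multi-antenna Rayleigh channels by a degradation argument. For unordered gains, Li, Yates, and Trappe \cite{LYT} obtain positive rates over a constant legitimate channel against a Rayleigh eavesdropper that is stronger on average. They use Gaussian inputs with artificial noise and power bursts, as well as discrete constellations. To our knowledge, no explicit necessary and sufficient condition was known for general fading laws, even with one antenna.

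The question matters for three reasons. First, statistics are usually all that a transmitter can know about a passive eavesdropper, and under fast fading it may not track the legitimate channel either. The opportunistic schemes of \cite{GLE} are then unavailable.

Second, less noisy domination is a standard hypothesis under which superposition coding is optimal for a broadcast channel \cite{KM}. One would like to know whether it covers any fading channels beyond the degraded ones.

Third, the energy cost of secrecy has been studied with transmitter state information in \cite{Gursoy}, and for memoryless channels with a free input symbol in \cite{ELG}. The latter work solves the case of a degraded eavesdropper and shows that extra randomization of the pulses can help otherwise. Fading channels turn out to be a class without any degradation assumption in which the optimal randomization can be found.

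\section{Main results}
\label{sec:results}

We divide the problem into four questions.
\begin{enumerate}
\item \textit{With one transmit antenna, can the secrecy capacity vanish without degradation?}\\
No, by Theorem \ref{thm:zero}, which also covers a class of multi-antenna channels.
\item \textit{What is the secrecy capacity per unit energy with one transmit antenna?}\\
Theorem \ref{thm:energy} expresses it through the tails of the two gains.
\item \textit{Does the first answer hold for all multi-antenna channels?}\\
No. Theorem \ref{thm:outage} finds a different threshold, and Corollary \ref{cor:example} gives an explicit example.
\item \textit{Does degradation still have a meaning in terms of secrecy?}\\
Yes. By Theorem \ref{thm:block}, it means zero secrecy capacity at every coherence length.
\end{enumerate}

\subsection{Characterization of zero secrecy capacity}

In our first result, the legitimate state is a random multiple of a fixed matrix, while the eavesdropper's state is arbitrary.

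\begin{theorem}[Characterization of Zero Secrecy Capacity]
\label{thm:zero}
Let $S_\bob=GT$, where $T\neq0$ is a fixed state and $G\ge0$ is random, and define $\gamma(S)\triangleq\inf\{S[x]:T[x]=1\}$. For any law of $S_\eve$, the following are equivalent:
\begin{enumerate}
\item $C_s(P)=0$ for some $P>0$.
\item $C_s(P)=0$ for all $P>0$.
\item $W_\eve\lnoisy W_\bob$.
\item $W_\eve\degr W_\bob$.
\item $G\lest\gamma(S_\eve)$.
\end{enumerate}
In particular, if $S_\bob=G_\bob I_d$ and $S_\eve=G_\eve I_d$, then the secrecy capacity is zero if and only if $G_\bob\lest G_\eve$.
\end{theorem}

The proof is in section \ref{sec:necessary}. Gaussian inputs cannot establish this result. Take $d=1$ and $G_\bob=1$, and let $G_\eve$ be uniform on $\{2/3,2\}$. A Gaussian input of power $P$, of which $P'$ is artificial noise, has advantage:
$$\frac12\int_{P'}^{P}\left(\frac1{1+\theta}-\E\left[\frac1{G_\eve^{-1}+\theta}\right]\right)d\theta .$$
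Since $\E[G_\eve^{-1}]=1$, Jensen's inequality shows that this is never positive. Yet the gains are not stochastically ordered, so $C_s(P)>0$ for every $P>0$.

\subsection{Secrecy capacity per unit energy}

For a single antenna, the amount by which stochastic domination fails determines the energy cost of secrecy.

\begin{theorem}[Secrecy Capacity per Unit Energy]
\label{thm:energy}
If $S_\bob=G_\bob I_d$ and $S_\eve=G_\eve I_d$, then:
$$\sup_{P>0}\frac{C_s(P)}{P}=\lim_{P\to0}\frac{C_s(P)}{P}=\frac\Gamma2,\qquad\text{where}\quad
\Gamma\triangleq\sup_{0\le a\le b<\infty}\int_a^b\big(\Prob(G_\bob>t)-\Prob(G_\eve>t)\big)\,dt .$$
\end{theorem}

The proof is in section \ref{sec:energy}. The supremum is over a \textit{single} interval, so $\Gamma$ can be smaller than the integral of the positive part of the integrand. In the example above, $\Gamma=1/6$. For the channel of \cite{LYT}, where $G_\bob=1$ and $G_\eve$ is exponential with mean $\mu$, we get $\Gamma=1-\mu(1-e^{-1/\mu})$.

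\subsection{Less noisy domination without degradation}

Consider a strong eavesdropper that occasionally falls into a fixed outage state $S$:
\begin{equation}
\label{eq:outage}
S_\eve=\begin{cases}S&\text{with probability }\epsilon,\\ MI_d&\text{with probability }1-\epsilon.\end{cases}
\end{equation}
If $\Prob(S_\bob\preceq S)=0$, then Proposition \ref{prop:deg} rules out degradation for every $\epsilon>0$. With one antenna, secrecy would therefore be possible however rare the outages are. With several antennas, what matters is whether some \textit{single direction} is received worse in state $S$ than in all legitimate states.

\begin{theorem}[Secrecy Threshold for Rare Outages]
\label{thm:outage}
Let $S_\bob$ be bounded, let $S_\eve$ be given by \eqref{eq:outage}, and define $\beta(x)\triangleq\operatorname{ess\,inf}S_\bob[x]$.
\begin{enumerate}
\item If $S[x]<\beta(x)$ for some $x$, then $C_s(P)>0$ for all $\epsilon\in(0,1]$ and all $M,P>0$.
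\item If $S[x]>\beta(x)$ for all $x\neq0$, then there exist $\epsilon_0,M_0>0$ such that $W_\eve\lnoisy W_\bob$ whenever $\epsilon\le\epsilon_0$ and $M\ge M_0$. In that case, $C_s(P)=0$ for all $P>0$.
\end{enumerate}
\end{theorem}

For instance, let the legitimate receiver observe one uniformly chosen coordinate at unit gain, and let $S=\sigma I_d$. Then $\beta(x)=\min_ix_i^2$ and the threshold is $\sigma=1/d$, whereas degradation requires $\sigma\ge1$.

The constants in the proof are explicit. To state an example, say that the channel has \textit{coherence length} $n$ when each state is held for $n$ uses. This is again a fading wiretap channel, with input space $\R^{nd}$ and states $I_n\otimes S_\bob$ and $I_n\otimes S_\eve$.

\begin{corollary}[A Non-Degraded Channel with Zero Secrecy Capacity]
\label{cor:example}
Let $S_\bob$ be uniform on $\{\mathrm{diag}(1,0),\mathrm{diag}(0,1)\}$, and let $S_\eve$ be given by \eqref{eq:outage} with $S=\frac56I_2$ and $M=10$. This channel is not degraded for any $\epsilon>0$. If $\epsilon\le1/48$, its secrecy capacity is zero at every power. The same holds at coherence length $n$ if $\epsilon\le6^{-n}/8$.
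\end{corollary}

Theorem \ref{thm:outage} and Corollary \ref{cor:example} are proved in section \ref{sec:sufficient}. In the corollary, it is the eavesdropper whose state is a multiple of a fixed matrix. So the hypothesis of Theorem \ref{thm:zero} cannot be moved from one receiver to the other.

\subsection{Degradation and coherence length}

Our last result applies to all fading laws in all dimensions.

\begin{theorem}[Secrecy Characterization of Degradation]
\label{thm:block}
If $W_\eve\degr W_\bob$, then the secrecy capacity is zero at every coherence length. Otherwise, there exists $n_0$ such that it is positive at every power and every coherence length $n\ge n_0$.
\end{theorem}

The proof is in section \ref{sec:block}. With one antenna we may take $n_0=1$ by Theorem \ref{thm:zero}. With two antennas, Corollary \ref{cor:example} shows that no value of $n_0$ works for all channels.

\subsection{Outline}

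Section \ref{sec:necessary} analyzes inputs with one rare symbol and proves Theorem \ref{thm:zero}. Section \ref{sec:energy} shows that these inputs are optimal at low power. Section \ref{sec:sufficient} compares estimation errors across states and proves Theorem \ref{thm:outage}. Section \ref{sec:block} treats long coherence lengths, and section \ref{sec:conclusion} concludes.

\section{Necessary conditions for zero secrecy capacity}
\label{sec:necessary}

In this section, we construct inputs for which $I(U;Y_S)$ approximates a ramp function of the state. For a non-empty set $K\subseteq\R^d$, define:
$$q_K(S)\triangleq\inf_{x\in K}S[x].$$

\subsection{Inputs with a rare symbol}

Fix a finite non-empty set $K$ and a scale $L>0$. Map a bit $B$ to an input as follows: $X=0$ if $B=1$, and $X$ is uniform on $\sqrt{2L}\,K$ if $B=0$. Let $J_L(p,S)$ denote $I(B;Y_S)$ when $B\sim\mathsf{Bernoulli}(p)$. Rare symbols are the standard tool for capacity per unit cost \cite{Verdu,ELG}. Here we tie their probability to the scale $L$, which makes the information saturate at a chosen level.

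\begin{lemma}[Information Carried by a Rare Symbol]
\label{lem:rare}
For every $a\ge0$ and every state $S$:
$$\lim_{L\to\infty}\frac{J_L(e^{-aL},S)}{Le^{-aL}}=\min\{a,q_K(S)\},$$
and the ratio lies in $[0,a+1/L]$ for all $L>0$.
\end{lemma}

\begin{proof}
The case $a=0$ is trivial because $B$ is then constant. Let $a>0$, $p=e^{-aL}$, and $q=q_K(S)$. Let $P_1$ and $P_0$ be the laws of $Y_S$ given $B=1$ and $B=0$, and let $P_Y=pP_1+(1-p)P_0$.

\textbf{Upper bound:} We have $J_L\le H(B)\le p\log(1/p)+p=p(aL+1)$, which gives the stated range. Next, $P_0$ is a uniform mixture of $|K|$ Gaussian laws, one of which has a mean of squared norm $2Lq$. Hence:
$$J_L=pD(P_1\|P_0)-D(P_Y\|P_0)\le p\,(Lq+\log|K|).$$

\textbf{Lower bound:} Put $\rho=\max_{x\in K}\sqrt{2S[x]}$. For every $z\in\R^d$:
$$\frac{dP_Y}{dP_1}(z)=p+\frac{1-p}{|K|}\sum_{x\in K}e^{\sqrt{2L}\,z^TS^{1/2}x-LS[x]}\le2\,e^{-L\min\{a,q\}+\rho\sqrt L\|z\|}.$$
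Taking logarithms and averaging over $P_1=\mathcal N(0,I_d)$, we get:
$$J_L\ge pD(P_1\|P_Y)\ge p\left(L\min\{a,q\}-\rho\sqrt{Ld}-\log2\right).$$
Dividing the bounds by $pL$ and letting $L\to\infty$ proves the lemma.
\end{proof}

Now fix $0\le a<b$. Let $U\sim\mathsf{Bernoulli}(e^{-(b-a)L})$ and $B'\sim\mathsf{Bernoulli}(e^{-aL})$ be independent, and generate $X$ from $B=UB'$ as above. Since $U\to B\to Y_S$ is a Markov chain:
$$I(U;Y_S)=I(B;Y_S)-I(B;Y_S|U)=J_L(e^{-bL},S)-e^{-(b-a)L}J_L(e^{-aL},S).$$
By Lemma \ref{lem:rare}, the ratio $I(U;Y_S)/(Le^{-bL})$ lies in $[0,b+1/L]$ and converges to $\min\{b,q_K(S)\}-\min\{a,q_K(S)\}$. Averaging over the states with the bounded convergence theorem yields:
\begin{equation}
\label{eq:ramp}
\lim_{L\to\infty}\frac{\Adv(U,X)}{Le^{-bL}}=\int_a^b\big(\Prob(q_K(S_\bob)>t)-\Prob(q_K(S_\eve)>t)\big)\,dt .
\end{equation}

\subsection{Stochastic domination}

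Equation \eqref{eq:ramp} gives a necessary condition for arbitrary fading laws.

\begin{proposition}[Necessary Condition for Zero Secrecy Capacity]
\label{prop:necessary}
If $C_s(P)=0$ for some $P>0$, then $q_K(S_\bob)\lest q_K(S_\eve)$ for every non-empty $K\subseteq\R^d$.
\end{proposition}

\begin{proof}
Suppose first that $K$ is finite. By \eqref{eq:timeshare}, no finitely supported pair has positive advantage. So the integral in \eqref{eq:ramp} is non-positive for all $0\le a<b$. Its integrand is right-continuous, and is therefore non-positive for all $t\ge0$.

For general $K$, choose finite sets $K_1\subseteq K_2\subseteq\cdots\subseteq K$ whose union is dense in $K$. Then $q_{K_j}$ decreases pointwise to $q_K$, so the events $\{q_{K_j}\ge t\}$ decrease to $\{q_K\ge t\}$. The inequalities $\Prob(q_{K_j}(S_\bob)\ge t)\le\Prob(q_{K_j}(S_\eve)\ge t)$ thus pass to the limit.
\end{proof}

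\begin{proof}[Proof of Theorem \ref{thm:zero}]
($4\Rightarrow3\Rightarrow2\Rightarrow1$) These follow from data processing and \eqref{eq:lnzero}.

($1\Rightarrow5$) Apply Proposition \ref{prop:necessary} with $K=\{x:T[x]=1\}$. Then $q_K(S_\bob)=G$ and $q_K(S_\eve)=\gamma(S_\eve)$.

($5\Rightarrow4$) Couple $G$ and $\gamma(S_\eve)$ so that $G\le\gamma(S_\eve)$, and draw $S_\eve$ from its conditional law given $\gamma(S_\eve)$. By homogeneity, $\gamma(S)T\preceq S$ for every state $S$. Hence $S_\bob=GT\preceq S_\eve$, and Proposition \ref{prop:deg} applies.
\end{proof}

\section{Secrecy capacity at low power}
\label{sec:energy}

We now show that the inputs behind \eqref{eq:ramp} are optimal per unit energy. The converse uses the identity of Guo, Shamai, and Verd\'u \cite{GSV}: if $\E\|X\|^2<\infty$ and $(X,V)$ is independent of the noise, then:
\begin{equation}
\label{eq:immse}
I(X;Y_{gI_d}|V)=\frac12\int_0^g\E\big\|X-\E[X|Y_{tI_d},V]\big\|^2\,dt .
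\end{equation}
As in the work of Tse and Yates on fading broadcast channels \cite{TY}, averaging \eqref{eq:immse} over the gain produces an integral against its tail.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $\Delta(t)=\Prob(G_\bob>t)-\Prob(G_\eve>t)$. This function is integrable on $[0,\infty)$ because the gains have finite mean.

\textbf{Converse:} Take any $(V,U,X)$ as in Proposition \ref{prop:CK}, and define:
$$\varphi(t)=\E\big\|X-\E[X|Y_{tI_d},V]\big\|^2,\qquad\psi(t)=\E\big\|X-\E[X|Y_{tI_d},U,V]\big\|^2 .$$
Both functions are non-increasing, and $0\le\psi\le\varphi\le P$. By the chain rule and \eqref{eq:immse}, $I(U;Y_{gI_d}|V)=\frac12\int_0^g(\varphi-\psi)$. Fubini's theorem then gives:
$$I(U;Y_\bob|S_\bob,V)-I(U;Y_\eve|S_\eve,V)=\frac12\int_0^\infty(\varphi(t)-\psi(t))\Delta(t)\,dt=\frac12\int_0^P\int_{\mathcal I_\theta}\Delta(t)\,dt\,d\theta ,$$
where $\mathcal I_\theta=\{t:\psi(t)\le\theta<\varphi(t)\}$. By monotonicity, each $\mathcal I_\theta$ is an interval, possibly empty or unbounded. The inner integral is therefore at most $\Gamma$, and $C_s(P)\le P\Gamma/2$.

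\textbf{Achievability:} Fix $0\le a<b$ and a unit vector $e$, and use the pair $(U,X)$ of \eqref{eq:ramp} with $K=\{e\}$. Then $q_K(GI_d)=G$. Replace $X$ by $\sqrt{2L}\,e-X$, which leaves the advantage unchanged. The new input equals $\sqrt{2L}\,Be$ and has power $2Le^{-bL}$. By \eqref{eq:timeshare}, for every $L$:
$$\liminf_{P\to0}\frac{C_s(P)}{P}\ge\frac{\Adv(U,X)}{2Le^{-bL}} .$$
The right hand side tends to $\frac12\int_a^b\Delta$ as $L\to\infty$. Taking the supremum over $a$ and $b$ finishes the proof.
\end{proof}

\section{Sufficient conditions for less noisy domination}
\label{sec:sufficient}

To prove part 2 of Theorem \ref{thm:outage}, we must establish less noisy domination when the eavesdropper cannot simulate the legitimate receiver. We show instead that it can match the mean square error of every estimator that the legitimate receiver might use.

\subsection{Reduction to minimum mean square errors}

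A \textit{source} is a pair $(U,X)$ in which $U$ is a bounded real random variable. If $Y$ is the output of a channel $W$ with input $X$, let $\mmse(W)\triangleq\E(U-\E[U|Y])^2$. For the channel \eqref{eq:model} with a constant state $S$, we write $\mmse(S)$. A fading channel with random state $T$ then has minimum mean square error (MMSE) equal to $\E[\mmse(T)]$.

\begin{lemma}[MMSE Criterion]
\label{lem:mmse}
If $\mmse(W)\le\mmse(W')$ for every source, then $W\lnoisy W'$.
\end{lemma}

\begin{proof}
Suppose first that $P_X$ has a bounded density $f$ with respect to $Q_X$. Take $X\sim Q_X$ and $U=f(X)$. The density of $P_XW$ with respect to $Q_XW$ is $\E[U|Y]$, so:
$$\chi^2(P_XW\|Q_XW)=\mathrm{Var}(U)-\mmse(W),$$
and likewise for $W'$. This gives the inequality in Proposition \ref{prop:chi} for such pairs.

For arbitrary $P_X,Q_X$, apply this to $P_X$ and $(1-t)Q_X+tP_X$, and let $t\downarrow0$. Both sides converge to the desired divergences. Indeed, if $p$ and $q$ are the output densities of $P_X$ and $Q_X$ with respect to a common measure, then:
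$$(1-t)\int\frac{p^2}{(1-t)q+tp}=\int\frac{p^2}{q+\frac t{1-t}p}$$
increases to $\int p^2/q\in[1,\infty]$ by monotone convergence, where the integrals are over $\{p>0\}$. Proposition \ref{prop:chi} now applies.
\end{proof}

\subsection{Comparison of estimation errors}

The next lemma is the main step. It compares a constant state $S$ with a random state $T$ that is sometimes weaker in each direction, though perhaps never in all directions at once. For $c\in(0,1)$, define:
\begin{equation}
\label{eq:const}
C_d(c)\triangleq\E\left[\frac1{\Qf(\sqrt c\,\|Z\|)}\right]\le\sqrt{2\pi}\,(1-c)^{-d/2}\left(1+\sqrt{\frac{cd}{1-c}}\right),
\end{equation}
where $Z\sim\mathcal N(0,I_d)$. The bound is verified in Appendix \ref{app:aux}.

\begin{lemma}[Directional Comparison of MMSEs]
\label{lem:compare}
Let $S$ be a state, $T$ a random state, $c\in(0,1)$, and $\kappa>0$. Suppose that $\Prob(T[v]\le c\,S[v])\ge\kappa$ for every $v\in\R^d$. Then, for every source:
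$$\mmse(S)\le\frac{C_d(c)}{\kappa}\,\E[\mmse(T)] .$$
\end{lemma}

The proof draws on familiar statistical ideas: building an estimator from pairwise tests \cite{LeCam,Birge}, trading off the risks at two points \cite{BrownLow}, and intersecting confidence intervals \cite{GN}.

\begin{proof}
Let $f(T,Y_T)$ be a bounded version of $\E[U|T,Y_T]$. Write $\Prob_x$ and $\E_x$ for probability and expectation when the input is $x$, and define:
$$e(x,u)\triangleq\E_x\big(f(T,Y_T)-u\big)^2,\qquad x\in\R^d,\ u\in\R .$$
Then $\E[e(X,U)]=\E[\mmse(T)]$. The function $e$ is continuous, since $f$ is bounded and the law of $(T,Y_T)$ is continuous in $x$ in total variation. For a possible observation $y\in\R^d$ in state $S$, define the radius:
$$r_y(x,u)\triangleq\left(\frac{e(x,u)}{\kappa\,\Qf\big(\sqrt c\,\|y-S^{1/2}x\|\big)}\right)^{1/2}.$$

\textbf{Step 1: Any two of the intervals $u\pm r_y(x,u)$ intersect.} We claim that for all $y$, $(x,u)$, and $(x',u')$:
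\begin{equation}
\label{eq:pairwise}
|u-u'|\le r_y(x,u)+r_y(x',u').
\end{equation}
If not, choose $\rho>r_y(x,u)$ and $\rho'>r_y(x',u')$ with $\rho+\rho'\le|u-u'|$. Put $\alpha=\sqrt c\,\|y-S^{1/2}x\|$ and $\alpha'=\sqrt c\,\|y-S^{1/2}x'\|$. Let $A$ be the event $\{|f(T,Y_T)-u|<\rho\}$. On $A$, we have $|f(T,Y_T)-u'|>\rho'$. So Markov's inequality gives:
$$\Prob_x(A^c)\le\frac{e(x,u)}{\rho^2}<\kappa\Qf(\alpha),\qquad\Prob_{x'}(A)\le\frac{e(x',u')}{\rho'^2}<\kappa\Qf(\alpha').$$
Let $v=x'-x$ and $\mathcal D=\{T[v]\le c\,S[v]\}$. This event has probability at least $\kappa$ under either input. Hence:
\begin{equation}
\label{eq:toogood}
\Prob_x(A^c|\mathcal D)<\Qf(\alpha),\qquad\Prob_{x'}(A|\mathcal D)<\Qf(\alpha').
\end{equation}
On $\mathcal D$, the triangle inequality shows that the two possible means of $Y_T$ are at distance:
$$\|T^{1/2}v\|\le\sqrt c\,\|S^{1/2}v\|\le\alpha+\alpha'.$$
Applying Lemma \ref{lem:test} of Appendix \ref{app:aux} for each such $T$, and averaging over $T$ given $\mathcal D$, we obtain:
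$$e^{\alpha^2/2}\,\Prob_x(A^c|\mathcal D)+e^{\alpha'^2/2}\,\Prob_{x'}(A|\mathcal D)\ge e^{\alpha^2/2}\Qf(\alpha)+e^{\alpha'^2/2}\Qf(\alpha').$$
This contradicts \eqref{eq:toogood} and proves \eqref{eq:pairwise}.

\textbf{Step 2: A common point is a good estimate.} Define:
$$h(y)\triangleq\sup\big\{u-r_y(x,u):(x,u)\in\mathbb Q^{d+1}\big\}.$$
This is measurable as a countable supremum of continuous functions. By \eqref{eq:pairwise}, it is finite and satisfies $|h(y)-u|\le r_y(x,u)$ for all rational $(x,u)$. By continuity, the same holds for all $(x,u)$. Substituting $y=S^{1/2}x+Z$ gives:
$$\E_x\big(h(Y_S)-u\big)^2\le\frac{e(x,u)}{\kappa}\,\E\left[\frac1{\Qf(\sqrt c\,\|Z\|)}\right]=\frac{C_d(c)}{\kappa}\,e(x,u).$$
Averaging over the law of $(X,U)$ proves the lemma.
\end{proof}

\subsection{Eavesdroppers with rare outages}

Lemma \ref{lem:compare} loses a constant factor, while Lemma \ref{lem:mmse} allows no loss. We reconcile them by applying Lemma \ref{lem:compare} to the error in excess of that of the strong state. The outage probability then absorbs the constant.

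\begin{proposition}[Sufficient Condition for Less Noisy Domination]
\label{prop:sufficient}
Let $S_\eve$ be given by \eqref{eq:outage} with $S\prec MI_d$, and suppose that $S_\bob\preceq mI_d$ almost surely, where $m<M$. Suppose that for some $c\in(0,1)$ and $\kappa>0$:
\begin{equation}
\label{eq:direction}
\forall v\in\R^d,\quad\Prob\left(S_\bob[v]\le c\left(1-\frac mM\right)S[v]\right)\ge\kappa .
\end{equation}
If $\epsilon\le\kappa/C_d(c)$, then $W_\eve\lnoisy W_\bob$.
\end{proposition}

\begin{proof}
Fix a source $(U,X)$. Let $\tilde X=X+N/\sqrt M$ with an independent $N\sim\mathcal N(0,I_d)$, and let $\tilde U=\E[U|\tilde X]$. Observing $\tilde X$ is equivalent to observing $X$ in state $MI_d$. Write $\widetilde{\mmse}$ for the MMSE of the source $(\tilde U,\tilde X)$.

For a state $T\prec MI_d$, define $\tilde T=T(I_d-T/M)^{-1}$. The observation $\tilde T^{1/2}\tilde X+Z$ equals $\tilde T^{1/2}X$ plus independent Gaussian noise of covariance:
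$$I_d+\tilde T/M=(I_d-T/M)^{-1}.$$
Multiplying it by the invertible matrix $(I_d-T/M)^{1/2}$ turns it into an observation of $X$ in state $T$. Moreover, it is conditionally independent of $U$ given $\tilde X$. By orthogonality:
\begin{equation}
\label{eq:excess}
\mmse(T)=\mmse(MI_d)+\widetilde{\mmse}(\tilde T).
\end{equation}
Comparing eigenvalues shows that $S\preceq\tilde S$ and $\tilde S_\bob\preceq(1-m/M)^{-1}S_\bob$. So \eqref{eq:direction} implies $\Prob(\tilde S_\bob[v]\le c\,\tilde S[v])\ge\kappa$ for all $v$. Using \eqref{eq:excess} and Lemma \ref{lem:compare}:
\begin{align*}
\mmse(W_\eve)&=\mmse(MI_d)+\epsilon\,\widetilde{\mmse}(\tilde S)\\
&\le\mmse(MI_d)+\frac{\epsilon\,C_d(c)}{\kappa}\,\E\big[\widetilde{\mmse}(\tilde S_\bob)\big]\le\mmse(W_\bob).
\end{align*}
Since the source was arbitrary, Lemma \ref{lem:mmse} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outage}]~\newline
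\textbf{Part 1:} Take $K=\{x\}$ and $t=S[x]$. Then $\Prob(q_K(S_\bob)>t)=1$, while $\Prob(q_K(S_\eve)>t)\le1-\epsilon$. Proposition \ref{prop:necessary} shows that $C_s(P)>0$.\newline
\textbf{Part 2:} For $j\ge2$, let $\mathcal O_j$ be the set of unit vectors $x$ such that:
$$\Prob\big(S_\bob[x]<(1-1/j)S[x]\big)>1/j .$$
By Fatou's lemma, this probability is lower semicontinuous in $x$, so $\mathcal O_j$ is open in the unit sphere. These sets increase with $j$, and they cover the sphere because $S[x]>\beta(x)$. By compactness, some $\mathcal O_j$ is the whole sphere.

Put $\kappa=1/j$, pick $c\in(1-1/j,1)$, and pick $m$ with $S_\bob\preceq mI_d$ almost surely. Choose $M_0>m$ such that $S\prec M_0I_d$ and $c(1-m/M_0)\ge1-1/j$. Then \eqref{eq:direction} holds for all $M\ge M_0$, and Proposition \ref{prop:sufficient} applies with $\epsilon_0=\kappa/C_d(c)$. The last claim follows from \eqref{eq:lnzero}.
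\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:example}]
Neither legitimate state is dominated by $\frac56I_2$, so the channel is not degraded by Proposition \ref{prop:deg}. At coherence length $n$, the two legitimate states $T_1,T_2$ satisfy $T_1[v]+T_2[v]=\|v\|^2$ for $v\in\R^{2n}$. Hence:
$$\min\{T_1[v],T_2[v]\}\le\frac12\|v\|^2=\frac23\cdot\frac9{10}\cdot\frac56\,\|v\|^2 .$$
This is \eqref{eq:direction} with $m=1$, $M=10$, $c=2/3$, and $\kappa=1/2$. By \eqref{eq:const} and the inequality $1+2\sqrt n\le3\cdot2^{n-1}$:
$$C_{2n}(2/3)\le\sqrt{2\pi}\,3^n(1+2\sqrt n)<4\cdot6^n .$$
So Proposition \ref{prop:sufficient} and \eqref{eq:lnzero} apply whenever $\epsilon\le6^{-n}/8$.
\end{proof}

\section{Block fading and degradation}
\label{sec:block}

When the state is held for many uses, the transmitter can run separate wiretap codes along several directions within one block. We combine these codes using the standard secret sharing scheme for a monotone formula \cite{ISN,BenLei}.

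\begin{proof}[Proof of Theorem \ref{thm:block}]
A coupling with $S_\bob\preceq S_\eve$ also satisfies $I_n\otimes S_\bob\preceq I_n\otimes S_\eve$. So the first claim follows from Proposition \ref{prop:deg} and \eqref{eq:lnzero}. Now assume that the channel is not degraded.

\textbf{Step 1: Finitely many directions witness this.} For each non-zero $x\in\mathbb Q^d$, choose a countable dense set of thresholds $t>0$ that are atoms of neither $S_\bob[x]$ nor $S_\eve[x]$. Enumerate the resulting pairs as $(x_i,t_i)$, and let $\omega^k(S)\in\{0,1\}^k$ list the indicators of $S[x_i]>t_i$ for $i\le k$. We claim that for some $k$ and some increasing function $F:\{0,1\}^k\to\{0,1\}$:
\begin{equation}
\label{eq:gap}
\tau\triangleq\E[F(\omega^k(S_\bob))]-\E[F(\omega^k(S_\eve))]>0 .
\end{equation}
Otherwise, for each $k$, Strassen's theorem \cite{Strassen} on $\{0,1\}^k$ gives a coupling of $S_\bob$ and $S_\eve$ with $\omega^k(S_\bob)\le\omega^k(S_\eve)$ coordinatewise. This coupling gives zero mass to the open sets $\{S_\eve[x_i]<t_i<S_\bob[x_i]\}$ for $i\le k$. Couplings with fixed marginals form a weakly compact set, and any limit point gives zero mass to all these open sets. Their union is $\{S_\bob\not\preceq S_\eve\}$, which contradicts Proposition \ref{prop:deg}.

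By \eqref{eq:gap}, $F$ is not constant. So there is a non-empty family $\mathcal F$ of non-empty subsets of $\{1,\dots,k\}$ such that $F(\omega)=1$ exactly when some $A\in\mathcal F$ has $\omega_i=1$ for all $i\in A$.

\textbf{Step 2: A one-bit code for each direction.} Fix $\eta>0$. Call a state $S$ \textit{regular} if $|S[x_i]-t_i|>\delta$ for all $i\le k$. Choose $\delta\in(0,\min_{i\leq k}t_i)$ so that each of $S_\bob$ and $S_\eve$ is regular with probability at least $1-\eta$.

By \eqref{eq:gaussian}, the scalar wiretap channel with gains $t_i+\delta$ and $t_i-\delta$ has codes of positive rate with finite codebooks, vanishing error probability, and leakage sublinear in the length. The message bits are independent, so their individual leakages sum to at most the total leakage. Keep the bit that leaks least and treat the others as private randomness. For a long enough code, this bit has conditional entropy at most $\eta$ at every gain above $t_i+\delta$, and leaks at most $\eta$ at every gain below $t_i-\delta$. If we multiply the code symbols by the vector $x_i$, then state $S$ acts as a scalar channel with gain $S[x_i]$.

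\textbf{Step 3: Sharing a secret bit.} Let $U$ be a uniform bit. Independently for each $A\in\mathcal F$, draw shares $(U_{A,i})_{i\in A}$ uniformly subject to their sum modulo $2$ being $U$. Send each share $U_{A,i}$ in its own part of the block, using the $i$th code with fresh randomness. Let $n_0$ be the total length, and pad with zeros if $n>n_0$. Let $Y$ be the output of the block in a regular state $S$.

If $F(\omega^k(S))=1$, then all shares of some $A$ are received at high gain, so $H(U|Y)\le k\eta$. If $F(\omega^k(S))=0$, select from each $A$ one share that is received at low gain. Let $U'$ be the selected shares, $Y'$ their outputs, and $U''$ the remaining shares. Since $U''$ is independent of $U$:
$$I(U;Y)\le I(U;U'',Y')=I(U;Y'|U'')\le I(U';Y')\le|\mathcal F|\,\eta .$$
The last step holds because the selected shares pass through independent channels. Averaging over the states, the advantage of this input is at least:
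$$(\tau-2\eta)\log2-(k+|\mathcal F|)\,\eta .$$
This is positive for small $\eta$, and \eqref{eq:timeshare} finishes the proof.
\end{proof}

It follows that the condition in Proposition \ref{prop:necessary} is not sufficient in general. Take the channel of Corollary \ref{cor:example} with $0<\epsilon\le1/2$ at coherence length $n$. For every non-empty $K\subseteq\R^{2n}$, we have $q_K(\frac56I_{2n})\ge\min_jq_K(T_j)$ and $q_K(10I_{2n})\ge\max_jq_K(T_j)$. So the condition holds for all $n$, although the secrecy capacity is positive for large $n$.

\section{Conclusion}
\label{sec:conclusion}

For a single transmit antenna, the question of subsection \ref{sub:question} is settled by comparing the tails of the two gains. Secrecy is possible exactly when the legitimate tail is larger somewhere (Theorem \ref{thm:zero}), and a secret nat then costs energy $2/\Gamma$ (Theorem \ref{thm:energy}). For several antennas, degradation remains the exact criterion for zero secrecy capacity if the legitimate matrix is fixed up to a scalar, or if all coherence lengths are allowed (Theorem \ref{thm:block}). At a fixed coherence length it is not (Corollary \ref{cor:example}). In that case, Propositions \ref{prop:necessary} and \ref{prop:sufficient} locate the threshold for rare outages, apart from the boundary case in Theorem \ref{thm:outage}. We do not have a closed-form criterion for arbitrary matrix fading at a fixed coherence length.

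\appendices

\section{Proof of proposition \ref{prop:deg}}
\label{app:deg}

\begin{proof}
\textbf{Sufficiency:} Given the eavesdropper's output $(S,Y)$, draw $T$ from the conditional law of $S_\bob$ given $S_\eve=S$ under the coupling. Let $A=T^{1/2}(S^{1/2})^\dagger$. Since $T\preceq S$, we have $AS^{1/2}=T^{1/2}$ and $A^TA\preceq I_d$, and hence $AA^T\preceq I_d$. With an independent $Z'\sim\mathcal N(0,I_d)$, the pair:
$$\big(T,\ AY+(I_d-AA^T)^{1/2}Z'\big)$$
has the law of the legitimate output for every input.

\textbf{Necessity:} Let $\Prob_x$ be the joint law of $(S_\eve,Y_\eve,S_\bob,Y_\bob)$ under input $x$, when the legitimate output is generated by the degrading kernel. We show that $S_\bob\preceq S_\eve$ almost surely under $\Prob_0$. Fix $x\in\R^d$, $0\le s<t$, and $R>0$, and let:
$$\mathcal D=\big\{S_\eve[x]\le s,\ S_\bob[x]\ge t,\ \|Y_\eve\|\le R,\ \|Y_\bob\|\le R\big\}.$$
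The kernel does not depend on the input, so for $\lambda>0$:
$$\frac{d\Prob_{\lambda x}}{d\Prob_0}=\exp\left(\lambda Y_\eve^TS_\eve^{1/2}x-\frac{\lambda^2}{2}S_\eve[x]\right).$$
This gives $\Prob_{\lambda x}(\mathcal D)\ge\Prob_0(\mathcal D)\exp(-\lambda R\sqrt s-\lambda^2s/2)$. On the other hand, under input $\lambda x$, the event $\mathcal D$ forces the component of the legitimate noise along $S_\bob^{1/2}x$ to be at most $R-\lambda\sqrt t$. So for large $\lambda$:
$$\Prob_{\lambda x}(\mathcal D)\le\Qf(\lambda\sqrt t-R)\le\exp\big(-(\lambda\sqrt t-R)^2/2\big).$$
Letting $\lambda\to\infty$ shows that $\Prob_0(\mathcal D)=0$. A union over rational $x,s,t,R$ completes the argument.
\end{proof}

\section{Auxiliary results}
\label{app:aux}

The following is a form of the Neyman-Pearson lemma.

\begin{lemma}[Testing Two Gaussian Means]
\label{lem:test}
Let $\alpha,\alpha'\ge0$, let $w\in\R^d$ satisfy $\|w\|\le\alpha+\alpha'$, and let $Z\sim\mathcal N(0,I_d)$. For every Borel set $A$:
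$$e^{\alpha^2/2}\,\Prob(Z\notin A)+e^{\alpha'^2/2}\,\Prob(Z+w\in A)\ge e^{\alpha^2/2}\Qf(\alpha)+e^{\alpha'^2/2}\Qf(\alpha').$$
\end{lemma}

\begin{proof}
Let $\delta=\alpha+\alpha'$. If $\delta=0$, both sides equal $1$. Otherwise, the channel $\xi\mapsto\xi w/\delta+(I_d-ww^T/\delta^2)^{1/2}Z$ maps $\mathcal N(0,1)$ to $\mathcal N(0,I_d)$ and $\mathcal N(\delta,1)$ to $\mathcal N(w,I_d)$. The left hand side is therefore the weighted error of a randomized test between $\mathcal N(0,1)$ and $\mathcal N(\delta,1)$, and is at least:
$$\int_{\R}\min\left\{e^{\alpha^2/2}\phi(t),\ e^{\alpha'^2/2}\phi(t-\delta)\right\}dt .$$
The two terms in the minimum are equal at $t=\alpha$, and the first is smaller exactly when $t>\alpha$. So the integral equals the right hand side.
\end{proof}

\begin{proof}[Proof of the bound in \eqref{eq:const}]
On $[0,\infty)$, the function $\Qf(t)-\phi(t)/(1+t)$ has derivative $-t\phi(t)/(1+t)^2\le0$ and tends to zero at infinity. Hence $1/\Qf(t)\le\sqrt{2\pi}\,(1+t)e^{t^2/2}$. A change of variables gives:
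$$\E\left[(1+\sqrt c\,\|Z\|)\,e^{c\|Z\|^2/2}\right]=(1-c)^{-d/2}\left(1+\sqrt{\frac c{1-c}}\;\E\|Z\|\right),$$
and $\E\|Z\|\le\sqrt d$.
\end{proof}

\end{document}
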